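\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{Remark}

\title[Majority dynamics with arbitrary period on transitive graphs]
{Majority dynamics with balanced sites and arbitrary period on
transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study majority dynamics started from i.i.d.\ spins on an infinite
vertex-transitive graph. Benjamini, Chan, O'Donnell, Tamuz and Tan
proved that, if the graph is unimodular, then almost surely every spin
eventually has period at most two. We show that unimodularity cannot
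be removed. For every $r\geq3$ we construct a simple transitive graph
of odd degree on which, almost surely, infinitely many spins oscillate
forever with period exactly $r$. Even the law of the configuration
fails to converge along even times. Both statements hold for all
initial densities in an interval around $1/2$. In particular, the
conjecture of those authors on bounded degree graphs is false already
among transitive graphs. One step of the proof resembles an idea used by
Cerqueti and De Santis for the $\pm J$ Ising model: a site stays free
to flip when it is surrounded by locked spins whose contributions
cancel.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is \emph{majority dynamics}, the synchronous
version of the zero-temperature dynamics of the ferromagnetic Ising
model. Each site of a connected, locally finite, simple graph
$G=(V,E)$ carries a spin $\pm1$. At every integer time all the sites
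simultaneously adopt the sign held by the majority of their
neighbours. Our graphs have odd degree, so no ties occur and the only
randomness is in the initial configuration. The initial spins are
i.i.d.\ and equal $+1$ with probability $p$.

On a finite graph every spin eventually has period one or two, by a
theorem of Goles and Olivos \cite{GO}. Following \cite{BCOTT}, an
infinite graph has the \emph{almost sure period two property} if the
same conclusion holds almost surely when $p=1/2$. We consider the
following question.
\begin{itemize}
\item[\textbf{(Q)}] \emph{Does every vertex-transitive graph have the
almost sure period two property?}
\end{itemize}

The general positive results rest on the decrease of an energy. In
\cite{Moran,GH} the period two property is proved for every initial
configuration on bounded degree graphs of sufficiently slow growth.
The paper \cite{TT} makes this quantitative and extends it to
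asynchronous updates. On regular trees some initial configurations
never become periodic, while \cite{KM} proves convergence from i.i.d.\
spins with a sufficiently strong bias.

The closest work to ours is that of Benjamini, Chan, O'Donnell, Tamuz
and Tan \cite{BCOTT}. By mass transport, they prove that the answer to
\textbf{(Q)} is affirmative for \emph{unimodular} transitive graphs,
and in fact for every invariant initial law on such graphs. They also
exhibit a graph without the almost sure period two property. It
consists of levels of exponentially growing size, each of which copies
the next, and its degrees are unbounded. They then conjecture that
every graph of bounded degree has the property
\cite[Conjecture~1.3]{BCOTT}. Question \textbf{(Q)} is the transitive
case of this conjecture, and it amounts to asking whether
unimodularity is needed in their theorem when the initial spins are
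independent. We know of no earlier answer.

A parallel line of research concerns Glauber dynamics. In \cite{NNS}
it is shown that, for translation invariant models on $\Z^d$ with
integrable couplings, a spin makes only finitely many flips that lower
the energy. Cerqueti and De Santis \cite{CD} extend this to periodic
graphs and to temperatures decreasing fast to zero; in particular,
under single spin flips, sites of odd degree fixate. In the opposite
direction, they produce spins which flip forever
\cite[Theorems~2 and~3, Example~1]{CD}. Their device, which has its
origin in \cite{GNS}, is a \emph{balanced site}. With positive
probability the neighbours of a site are locked, whatever happens far
away, in a configuration whose contributions cancel. The site then
faces a tie forever, and the tie-breaking coins keep it flipping.

Similar sites appear in our model, which has neither ties nor coins, and
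we answer \textbf{(Q)} in the negative. For every $r\geq3$ we
construct a transitive graph of odd degree on which, for all $p$ in an
open interval containing $1/2$, the following holds.
\begin{itemize}
\item[$(i)$] Almost surely, every word in $\{-1,+1\}^r$ is repeated
forever by the spins of infinitely many sites. In particular, some
spins fixate and others have period exactly $r$.
\item[$(ii)$] The law of the configuration at time $2t$ has no weak
limit as $t\to\infty$.
\item[$(iii)$] The graph is bipartite. If its two classes are updated
alternately, then some spins flip infinitely often, although each flip
strictly lowers the Ising energy.
\end{itemize}

The difficulty is that a perpetual oscillation needs sites which store
information and sites which pass it on, whereas in a transitive graph
all sites look alike. We let the initial configuration assign these
tasks. Almost all the edges at a site are \emph{core} edges. Along
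them the dynamics locks some large sets of spins, each of which then
stores a random sign, and it leaves a positive fraction of sites whose
core neighbours cancel exactly. Such a balanced site obeys its few
remaining edges, which are grouped into $r$ inputs of increasing size.
The first input reads locked spins. Input $j+1$ polls many other
sites, and it is significantly biased only if the balanced ones among
them have just obeyed their input $j$. So balanced sites obey their
inputs $1,2,\dots,r$ in turn. After input $r$ no poll is biased, and
the cycle starts again. Each site polls many sites and is polled by
very few; this is where the graph fails to be unimodular.

In more detail, Section~\ref{sec:def} contains the construction.
Lemma~\ref{lem:pattern} describes a finite rule which creates balanced
sites, and Lemma~\ref{lem:graph} gives the properties of the graph.
Lemma~\ref{lem:ideal} concerns an explicit \emph{ideal process}, in
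which the cycle above is carried out without errors.

In Section~\ref{sec:det}, Theorem~\ref{thm:det} gives deterministic
conditions under which a spin follows the ideal process at all times.

In Section~\ref{sec:prob}, Theorem~\ref{thm:prob} shows that these
conditions hold with probability close to one. Statements $(i)$ and
$(ii)$ are Theorem~\ref{thm:main}, our main result, and $(iii)$ is
Corollary~\ref{cor:ising}. The last section lists some open problems.

\section{Definitions and basic properties of the construction}
\label{sec:def}

\subsection{Dynamics}

We set $\sgn 0=0$. On a graph with odd degrees, majority dynamics is
defined by
$$
\sigma_x(t+1)=\sgn h_x(t),\qquad
h_x(t)=\sum_{y:\{x,y\}\in E}\sigma_y(t),\qquad t=0,1,2,\dots
$$
We call $h_x(t)$ the \emph{field} at $x$. Under $\PP_p$ the spins
$\sigma_x(0)$ are i.i.d.\ with $\PP_p(\sigma_x(0)=+1)=p$, and $\EE_p$
is the corresponding expectation.

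\subsection{Patterns}

Let $\Lambda=\{A_i,B_i:i\in\Z/7\Z\}$ be a set of fourteen
\emph{labels}. For $k=1,2,3$, let $\pi_k$ be the involution of
$\Lambda$ which exchanges $B_i$ and $A_{i+k-1}$ for every $i$. Let $D$
be the group generated by the rotation $A_i\mapsto A_{i+1}$,
$B_i\mapsto B_{i+1}$ and by the reflection $A_i\leftrightarrow
B_{-i}$. It acts transitively on $\Lambda$ and commutes with each
$\pi_k$.

A \emph{pattern} is a vector $\xi\in\{-1,0,+1\}^\Lambda$. It is
\emph{full} if it has no zero entry. It is \emph{admissible} if
$(\xi_{\pi_2\ell},\xi_{\pi_3\ell})\neq(0,0)$ for all $\ell\in\Lambda$,
that is, if it vanishes on no pair $\{A_i,A_{i+1}\}$ or
$\{B_i,B_{i+1}\}$. We define a map on patterns by
$$
\Psi(\xi)_\ell=
\sgn\big(\xi_{\pi_1\ell}+2\xi_{\pi_2\ell}+3\xi_{\pi_3\ell}\big).
$$
It commutes with the action of $D$ and with $\xi\mapsto-\xi$.

\begin{lemma}\label{lem:pattern}
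\begin{itemize}
\item[(a)] Let $\xi$ be admissible, fix $\ell\in\Lambda$ and write
$\xi_k=\xi_{\pi_k\ell}$. Then
$$
\Psi(\xi)_\ell=
\begin{cases}
\sgn(\xi_2+\xi_3)&\text{if }\xi_2+\xi_3\neq0,\\
\xi_3\neq0&\text{if }\xi_2+\xi_3=0\text{ and }\xi_1\neq\xi_2,\\
0&\text{if }\xi_2+\xi_3=0\text{ and }\xi_1=\xi_2.
\end{cases}
$$
\item[(b)] If $\xi$ is admissible, so is $\Psi(\xi)$.
\item[(c)] For every $\ell\in\Lambda$ there is a full pattern $\xi$
such that $\Psi^t(\xi)_\ell=0$ for all $t\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\xi_2+\xi_3\neq0$, then $2\xi_2+3\xi_3$ has the same sign as
$\xi_2+\xi_3$ and modulus at least $2$. Otherwise admissibility gives
$\xi_3=-\xi_2\neq0$, and $\xi_1+2\xi_2+3\xi_3=\xi_1+\xi_3$. This
proves (a).

By (a), $\Psi(\xi)_{B_i}=0$ requires
$\xi_{A_{i+1}}=-\xi_{A_{i+2}}\neq0$, while $\Psi(\xi)_{B_{i+1}}=0$
requires $\xi_{A_{i+1}}=\xi_{A_{i+2}}$. These conditions are
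incompatible. The reflection gives the same conclusion for the pairs
$\{A_i,A_{i+1}\}$, and (b) follows.

For (c) it is enough to treat $\ell=A_3$. The $A$-entries of $\xi$
determine the $B$-entries of $\Psi(\xi)$, and vice versa. Listing
entries in the order $i=0,\dots,6$, one computes
\begin{align*}
(+,+,-,+,-,-,-)_A&\longmapsto(0,+,-,-,-,0,+)_B
\longmapsto(+,+,+,0,-,-,-)_A\\
&\longmapsto(+,+,-,-,-,0,+)_B\longmapsto(+,+,+,0,-,-,-)_A .
\end{align*}
Let the $A$-entries of $\xi$ be the first vector above. Then
$\Psi^t(\xi)_{B_5}=0$ for odd $t$, and $\Psi^t(\xi)_{A_3}=0$ for even
$t\geq2$. Take $g\in D$ with $gA_3=B_5$; it exchanges the $A$-labels
with the $B$-labels. Put $\xi_{B_i}=\xi_{gB_i}$ for all $i$. The
patterns $\xi$ and $\xi\circ g$ have the same $B$-entries, so for odd
$t$
$$
\Psi^t(\xi)_{A_3}=\Psi^t(\xi\circ g)_{A_3}=\Psi^t(\xi)_{B_5}=0 .
$$
\end{proof}

Let $(Z_\ell:\ell\in\Lambda)$ be i.i.d.\ standard Gaussian variables.
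The linear map $Z\mapsto(Z_{\pi_2\ell}+Z_{\pi_3\ell})_{\ell\in\Lambda}$
is invertible, because a vector in its kernel alternates in sign along
two cycles of length $7$. Hence the absolute constant
\begin{equation}\label{eq:c}
c=\frac12\min_{\xi\text{ full}}
P\big(\sgn(Z_{\pi_2\ell}+Z_{\pi_3\ell})=\xi_\ell
\text{ for all }\ell\big)
\end{equation}
satisfies $0<c\leq2^{-15}$.

\subsection{Graphs}

Fix $r\geq3$ and an even integer $K\geq4/c$. Let $n\geq16K^r$ be an
integer such that $n+r$ is odd; it will be taken large later. Put
$$
N_j=n^jK^{j(j-1)/2}\quad(0\leq j\leq r),\qquad N=N_r,\qquad
m=nK^r,\qquad\eps=\frac1{2K^r}.
$$
Then $N_{j+1}/N_j=nK^j$, and $2n$, $m$ and all the $N_j$ divide $N$.
Moreover,
\begin{equation}\label{eq:param}
\eps m=\frac n2,\qquad\eps n\geq8,\qquad r+2\leq\frac n4,\qquad
N\geq n^3\geq16m .
\end{equation}
For a divisor $k$ of $N$, let $\Gamma(k)$ be the subgroup of order $k$
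of $\Z/N\Z$.

We first define a finite graph $H$. Its vertices are the triples
$(j,\ell,C)$, where $j\in\{0,\dots,r\}$ is the \emph{role},
$\ell\in\Lambda$ is the label, and $C$ is a coset of $\Gamma(N_j)$.
For $j=0$ the coset is a single point $z\in\Z/N\Z$. The edges are of
three kinds.
\begin{itemize}
\item[1.] The vertex $(0,\ell,z)$ is joined to $(0,\pi_1\ell,z')$ if
$z'-z\in\Gamma(m)$, to $(0,\pi_2\ell,z')$ if $z'-z\notin\Gamma(m)$,
and to $(0,\pi_3\ell,z')$ for every $z'$. These are the \emph{core}
edges.
\item[2.] The vertex $(1,\ell,C)$ is joined to $(0,\pi_2\ell,z)$ for
$z\in C$, and to $(0,\pi_3\ell,z)$ for $z\in C+\Gamma(2n)$.
\item[3.] For $1\leq j\leq r-1$, the vertex $(j+1,\ell,C)$ is joined
to $(j,\ell,C')$ whenever $C'\subset C$.
\end{itemize}
The graph $H$ is simple and connected, and it has at most $28N$
vertices. The group $D\times\Z/N\Z$ acts on it by automorphisms, and
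the orbits are the $r+1$ roles.

The \emph{layer} $\ell$ is the set of the $N$ vertices of role $0$ and
label $\ell$. For $0\leq j\leq r-1$, a \emph{sample} of role $j$ and
label $\ell$ is a set
$$
S=\{(j,\ell,C'):C'\subset C\},\qquad
C\text{ a coset of }\Gamma(N_{j+1}).
$$
It has $nK^j$ elements. Distinct samples are disjoint, so there are at
most $28N$ of them.

The infinite graph $G=G_{r,n}$ is a tree-like union of copies of $H$,
called \emph{modules}. Start with one module. To each of its sites
attach $r$ new modules, identifying the site with one vertex in each
of them, in such a way that the site has each of the roles $0,\dots,r$
exactly once. Repeat this with all the new sites, and so on. Thus a
site $x$ lies in exactly $r+1$ modules $Q_0(x),\dots,Q_r(x)$, and it
has role $j$ in $Q_j(x)$. We write $\ell_j(x)$ for its label in
$Q_j(x)$. The incidence graph $\mathcal T$ between sites and modules
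is a tree.

The neighbours of a site $x$ fall into three classes.
\begin{itemize}
\item It has $2N$ \emph{core neighbours}, in $Q_0(x)$.
\item It has $r$ \emph{inputs}; input $j$ is the set of its neighbours
of role $j-1$ in $Q_j(x)$. Input $1$ is the union of three samples of
role $0$, one with label $\pi_2\ell_1(x)$ and two with label
$\pi_3\ell_1(x)$. For $1\leq j\leq r-1$, input $j+1$ is a sample of
role $j$ and label $\ell_{j+1}(x)$.
\item It has $r+2$ \emph{readers}, namely the sites having $x$ in one
of their inputs: three in $Q_0(x)$, and one in each of
$Q_1(x),\dots,Q_{r-1}(x)$.
\end{itemize}

\begin{lemma}\label{lem:graph}
The graph $G$ is infinite, simple, connected, bipartite and
vertex-transitive. Its degree is odd, and each site has fewer than
$m/2$ neighbours which are not core neighbours.
\end{lemma}

\begin{proof}
The first three properties follow from the construction. Put
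$s(A_i)=0$ and $s(B_i)=1$. Colouring $(0,\ell,z)$ by $s(\ell)$, and
$(j,\ell,C)$ by $s(\ell)+j-1$ modulo $2$ for $j\geq1$, shows that $H$
is bipartite. Every cycle of $G$ lies in one module, so $G$ is
bipartite.

Let $x,x'$ be sites. For each $j$, map $Q_j(x)$ onto $Q_j(x')$ by a
role-preserving isomorphism which sends $x$ to $x'$. Do the same at
every site just reached, for the $r$ modules at that site on which the
map is not yet defined, and continue. Since $\mathcal T$ is a tree,
this defines an automorphism of $G$ sending $x$ to $x'$.

The number of neighbours which are not core neighbours is
$$
L=3n+\sum_{j=1}^{r-1}nK^j+r+2\leq4n+2nK^{r-1}<\frac m2 .
$$
As $K$ is even, the degree $2N+L$ has the parity of $n+r$, which is
odd.
\end{proof}

\subsection{The ideal process}

For a module $Q$, let $Y^Q_\ell$ be the sum of the initial spins in
its layer $\ell$. Define a full pattern by
$$
\xi^Q_\ell(1)=\sgn\big(Y^Q_{\pi_2\ell}+Y^Q_{\pi_3\ell}\big),
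$$
where a zero is replaced by an independent fair sign. These auxiliary
signs serve only for the analysis. The \emph{data} of $Q$ are the
initial spins in its layers together with its auxiliary signs. Each
site has role $0$ in exactly one module, so the data of different
modules are independent.

For $t\geq1$ put
$$
\xi^Q(t)=\Psi^{t-1}(\xi^Q(1)),\qquad
\kappa^Q_\ell(t)=
\sgn\big(\xi^Q_{\pi_2\ell}(t)+2\xi^Q_{\pi_3\ell}(t)\big).
$$
All these patterns are admissible by Lemma~\ref{lem:pattern}(b), and
therefore $\kappa^Q_\ell(t)\in\{-1,+1\}$. For a site $x$ we abbreviate
$$
\xi_x(t)=\xi^{Q_0(x)}_{\ell_0(x)}(t),\qquad
\kappa_{x,j}(t)=\kappa^{Q_j(x)}_{\ell_j(x)}(t)\quad(1\leq j\leq r).
$$
Let $j(t)\in\{1,\dots,r\}$ be defined by $j(t)\equiv t-1\pmod r$.

\begin{definition}\label{def:ideal}
A site $x$ is \emph{balanced} at time $t\geq1$ if $\xi_x(t)=0$. The
\emph{ideal process} is
$$
\zeta_x(t)=
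\begin{cases}
\xi_x(t)&\text{if $x$ is not balanced at time $t$},\\
\kappa_{x,j(t)}\big(t-j(t)\big)&\text{if $x$ is balanced at time $t$}.
\end{cases}
$$
\end{definition}

No site is balanced at time $1$, and $t-j(t)\geq1$ for $t\geq2$, so
the definition makes sense. Let $c_t=\PP_{1/2}(\xi_x(t)=0)$. It does
not depend on $x$, since the law of $\xi^Q(1)$ is $D$-invariant. The
\emph{target} of a sample $S$ of $Q$, of role $j$ and label $\ell$, is
\begin{equation}\label{eq:target}
\mu_S(t)=
\begin{cases}
\xi^Q_\ell(t)&\text{if }j=0,\\
c_t\,\kappa^Q_\ell(t-j)&\text{if }j=j(t),\\
0&\text{otherwise}.
\end{cases}
\end{equation}
The second case does not occur for $t=1$, because $j(1)=r$. Targets
are defined with the same constants $c_t$ for every value of $p$.

\begin{lemma}\label{lem:ideal}
Let $p=1/2$.
\begin{itemize}
\item[(a)] If $n$ is large, then $\xi^Q(1)$ equals any given full
pattern with probability at least $c$, and $c_t\geq c$ for all
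$t\geq2$.
\item[(b)] Let $S$ be a sample of $Q$ and $t\geq1$. Given the data of
$Q$, the variables $(\zeta_x(t):x\in S)$ are independent with mean
$\mu_S(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first statement in (a) follows from \eqref{eq:c} and the central
limit theorem. The second then follows from
Lemma~\ref{lem:pattern}(c).

The variable $\zeta_x(t)$ depends only on the data of the modules
containing $x$. Two sites of $Q$ have no other module in common, which
gives the independence in (b). For $t\geq2$ write
$$
\zeta_x(t)=\xi_x(t)+
\mathbf 1_{\{\xi_x(t)=0\}}\,\kappa_{x,j(t)}(t-j(t)),
$$
and omit the second term for $t=1$. The variables $\xi_x(t)$ and
$\kappa_{x,j(t)}(t-j(t))$ have symmetric laws and are determined by
the distinct modules $Q_0(x)$ and $Q_{j(t)}(x)$. The three cases of
\eqref{eq:target} correspond to $Q$ being the first of these modules,
the second, or neither.
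\end{proof}

From now on $n$ is large enough for Lemma~\ref{lem:ideal}(a) to hold.

\section{Conditions for $\sigma_x=\zeta_x$}\label{sec:det}

This section is deterministic: the initial spins and the auxiliary
signs are fixed.

\begin{definition}\label{def:accurate}
A module $Q$ is \emph{regular} if
$|Y^Q_{\pi_2\ell}+Y^Q_{\pi_3\ell}|>3m$ for all $\ell\in\Lambda$. It is
\emph{accurate at time $t\geq1$} if
\begin{itemize}
\item[(A1)] whenever $\xi^Q_\ell(t)\neq0$, all the spins in its layer
$\ell$ equal $\xi^Q_\ell(t)$ at time $t$;
\item[(A2)] for each of its samples $S$,
$\big|\sum_{x\in S}(\sigma_x(t)-\mu_S(t))\big|\leq\eps|S|$.
\end{itemize}
\end{definition}

The next lemma says that a layer of an accurate module is either
locked, whatever happens in the other modules, or exactly balanced.
Let $h^0_x(t)$ be the sum of the spins of the core neighbours of $x$
at time $t$.

\begin{lemma}\label{lem:core}
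Let $Q$ be a module.
\begin{itemize}
\item[(a)] If $Q$ is regular, then it satisfies (A1) at time $1$.
\item[(b)] If $Q$ is accurate at time $t$, then it satisfies (A1) at
time $t+1$. Moreover, $h^0_x(t)=0$ for every site $x$ with $Q_0(x)=Q$
which is balanced at time $t+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be the vertex $(0,\ell,z)$ of $Q$. At a given time, let $U_k$
be the sum of the spins in the layer $\pi_k\ell$, and let $u_k$ be the
part of this sum which comes from the coset $z+\Gamma(m)$. Then
\begin{equation}\label{eq:core}
h^0_x=u_1-u_2+U_2+U_3 .
\end{equation}
By Lemma~\ref{lem:graph}, $h_x$ has the sign of $h^0_x$ whenever
$|h^0_x|\geq m/2$. Since $|u_1-u_2|\leq2m$, part (a) follows from
\eqref{eq:core} at time $0$.

For (b), write $\xi_k=\xi^Q_{\pi_k\ell}(t)$. A coset of $\Gamma(m)$ is
a union of cosets of $\Gamma(n)$. Thus (A2) gives
$$
|u_k-m\xi_k|\leq\eps m,\qquad|U_k-N\xi_k|\leq\eps N
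$$
at time $t$, and by (A1) both left-hand sides vanish when
$\xi_k\neq0$. We go through the cases of Lemma~\ref{lem:pattern}(a).

If $\xi_2+\xi_3\neq0$, then at most one of $\xi_2,\xi_3$ is zero, and
by \eqref{eq:param}
$$
\xi_x(t+1)\,h^0_x(t)\geq(1-\eps)N-2m\geq m/2 .
$$
Otherwise $\xi_3=-\xi_2\neq0$. Then $U_2+U_3=0$ and $u_2=-m\xi_3$, so
that $h^0_x(t)=u_1+m\xi_3$. If $\xi_1\neq\xi_2$, then
$\xi_x(t+1)=\xi_3$ and $\xi_3h^0_x(t)\geq(1-\eps)m\geq m/2$. If
$\xi_1=\xi_2$, which is the case in which $x$ is balanced at time
$t+1$, then $u_1=-m\xi_3$ and $h^0_x(t)=0$.
\end{proof}

Given a family $\mathcal G$ of modules, we call a site
\emph{protected} if all its $r+1$ modules belong to $\mathcal G$.

\begin{theorem}\label{thm:det}
Let $\mathcal G$ be a family of regular modules. Suppose that every
sample $S$ of a module in $\mathcal G$ has the following properties:
\begin{itemize}
\item[(i)] $\big|\sum_{x\in S}(\zeta_x(t)-\mu_S(t))\big|\leq\eps|S|/2$
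for all $t\geq1$;
\item[(ii)] at most $\eps|S|/4$ sites of $S$ are not protected.
\end{itemize}
Then $\sigma_x(t)=\zeta_x(t)$ for every protected site $x$ and every
$t\geq1$.
\end{theorem}

\begin{proof}
We prove the following statement by induction on $t$.
\begin{itemize}
\item[$(\mathbf H_t)$] Every module of $\mathcal G$ satisfies (A1) at
time $t$, and $\sigma_x(t)=\zeta_x(t)$ for every protected $x$.
\end{itemize}
No site is balanced at time $1$, so $(\mathbf H_1)$ follows from
Lemma~\ref{lem:core}(a).

Assume $(\mathbf H_t)$. By (ii), replacing $\zeta_x(t)$ with
$\sigma_x(t)$ changes the sum in (i) by at most $\eps|S|/2$. Hence
every module of $\mathcal G$ is accurate at time $t$, and by
Lemma~\ref{lem:core}(b) it satisfies (A1) at time $t+1$. This settles
the protected sites which are not balanced at time $t+1$.

Let $x$ be protected and balanced at time $t+1$. By
Lemma~\ref{lem:core}(b), its core neighbours contribute nothing to
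$h_x(t)$. Its inputs are unions of samples of accurate modules, and
together they contain fewer than $m/2$ sites. Replacing each of their
spins by the target of its sample changes the field by at most
$\eps m/2=n/4$. The readers contribute at most $r+2\leq n/4$ in
modulus. Consequently,
\begin{equation}\label{eq:field}
|h_x(t)-F-F'|\leq n/2,
\end{equation}
where $F$ is the sum of the targets over the sites of input $1$, and
$F'$ is the corresponding sum over the other inputs. With $Q=Q_1(x)$
and $\ell=\ell_1(x)$, we have
$F=n\big(\xi^Q_{\pi_2\ell}(t)+2\xi^Q_{\pi_3\ell}(t)\big)$. Therefore
$$
\sgn F=\kappa_{x,1}(t),\qquad n\leq|F|\leq3n .
$$
There are two cases.
\begin{itemize}
\item $j(t)=r$. All the samples of roles $1,\dots,r-1$ have target
zero, so $F'=0$. By \eqref{eq:field},
$\sigma_x(t+1)=\kappa_{x,1}(t)$. This equals $\zeta_x(t+1)$, because
$j(t+1)=1$.

\item $j(t)=j<r$. Then $t\geq2$, and only input $j+1$ contributes to
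$F'$:
$$
F'=nK^jc_t\,\kappa_{x,j+1}(t-j),\qquad|F'|\geq nKc\geq4n .
$$
By \eqref{eq:field}, $\sigma_x(t+1)=\kappa_{x,j+1}(t-j)$. This equals
$\zeta_x(t+1)$, because $j(t+1)=j+1$.
\end{itemize}
Thus $(\mathbf H_{t+1})$ holds.
\end{proof}

\begin{rem}
Nothing is assumed about the evolution of the sites which are not
protected. This is why errors do not accumulate in time, and why we
never need any independence for the true process.
\end{rem}

\section{Conditions for period $r$}\label{sec:prob}

We first construct a family $\mathcal G$ to which
Theorem~\ref{thm:det} applies. The recursion in the proof is of the
kind used to find uninfected subtrees in bootstrap percolation on
trees (see e.g.\ \cite{BPP}).

\begin{theorem}\label{thm:prob}
Let $r\geq3$ and $\eta>0$. For every sufficiently large $n$ with $n+r$
odd there is $\theta>0$ such that, for $|p-1/2|<\theta$ and every site
$o$ of $G_{r,n}$,
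$$
\PP_p\big(\sigma_o(t)=\zeta_o(t)\text{ for all }t\geq1\big)\geq1-\eta .
$$
\end{theorem}

\begin{proof}
Let $\delta=\min\{\eta/(r+1),\,\eps/(16r)\}$. Neither $\eps$ nor
$\delta$ depends on $n$, while $N$ is a polynomial in $n$. Root the
tree $\mathcal T$ at $o$. Each module then has one parent site, and
each of its other sites has $r$ child modules. For a sample $S$ of a
module $Q$, let $S'$ be $S$ with the parent site of $Q$ removed, if it
is present.

Call $Q$ \emph{typical} if it is regular and, for each of its samples
$S$,
\begin{equation}\label{eq:typical}
\Big|\sum_{x\in S'}\big(\zeta_x(t)-\mu_S(t)\big)\Big|
\leq\frac{\eps|S|}4\qquad\text{for all }t\geq1 .
\end{equation}
This event depends only on the data of $Q$ and of the child modules of
its sites other than the parent.

Take first $p=1/2$. Each $Y^Q_{\pi_2\ell}+Y^Q_{\pi_3\ell}$ is a sum of
$2N$ independent fair signs, and $m/\sqrt N\to0$ as $n\to\infty$. So
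$Q$ is regular with probability tending to one. For given $S$ and $t$,
Lemma~\ref{lem:ideal}(b) and Hoeffding's inequality show that the
inequality in \eqref{eq:typical} fails with probability at most
$2e^{-\eps^2n/32}$. For $t\geq2$, this inequality depends on $t$ only
through $j(t)$ and the map $\Psi^{t-j(t)-1}$; indeed these determine
$\Psi^{t-1}$, and hence $c_t$. Since $\Psi$ acts on a fixed finite
set, \eqref{eq:typical} consists of at most $M$ distinct inequalities,
where $M$ depends only on $r$. It therefore fails for some sample of
$Q$ with probability at most $56NMe^{-\eps^2n/32}$, which tends to
zero.

Fix $n$ so large that every module is typical with
$\PP_{1/2}$-probability at least $1-\delta/4$, and
\begin{equation}\label{eq:nlarge}
28Ne^{-\eps^2n/128}\leq\delta/2 .
\end{equation}
The number of initial spins on which typicality depends is bounded
uniformly in $Q$ and $o$. Hence there is $\theta>0$ such that, for
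$|p-1/2|<\theta$ and every $Q$,
\begin{equation}\label{eq:atypical}
\PP_p(Q\text{ is not typical})\leq\delta/2 .
\end{equation}
We fix such a $p$.

Say that a module is \emph{$0$-good} if it is typical. Say that it is
\emph{$(k+1)$-good} if it is typical and, for each of its samples $S$,
at most $\eps|S|/8$ sites of $S'$ have a child module which is not
$k$-good. These events decrease with $k$, and they depend only on the
data of the module and of its descendants. We claim that
\begin{equation}\label{eq:good}
\PP_p(Q\text{ is not $k$-good})\leq\delta
\qquad\text{for all }Q\text{ and all }k\geq0 .
\end{equation}
For $k=0$ this follows from \eqref{eq:atypical}. Assume it for $k$.
The events that $x$ has a child module which is not $k$-good, for
$x\in S'$, depend on disjoint subtrees of $\mathcal T$. They are
independent, and each has probability at most $r\delta\leq\eps/16$. By
Hoeffding's inequality, more than $\eps|S|/8$ of them occur with
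probability at most $e^{-\eps^2n/128}$. Summing over the samples and
using \eqref{eq:nlarge} and \eqref{eq:atypical}, we obtain
\eqref{eq:good} for $k+1$.

Let $\mathcal G$ be the family of the modules which are $k$-good for
every $k$. They are regular. Let $S$ be a sample of one of them, and
recall that $\eps|S|\geq8$. Restoring the parent site changes the sum
in \eqref{eq:typical} by at most $2\leq\eps|S|/4$, which gives
condition (i) of Theorem~\ref{thm:det}. Letting $k\to\infty$ in the
definition of goodness, we see that at most $\eps|S|/8$ sites of $S'$
are not protected. Counting the parent site as well gives at most
$\eps|S|/8+1\leq\eps|S|/4$ such sites in $S$, which is condition (ii).

By \eqref{eq:good}, the site $o$ is protected with probability at
least $1-(r+1)\delta\geq1-\eta$. Theorem~\ref{thm:det} completes the
proof.
\end{proof}

We can now answer question \textbf{(Q)}.

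\begin{theorem}\label{thm:main}
For every $r\geq3$ there exist an infinite, connected, simple,
bipartite, vertex-transitive graph of odd degree and a number
$\theta>0$ such that, for $|p-1/2|<\theta$, majority dynamics has the
following properties under $\PP_p$.
\begin{itemize}
\item[(i)] Almost surely, for every $w\in\{-1,+1\}^r$ there are
infinitely many sites $x$ such that
\begin{equation}\label{eq:word}
\sigma_x(t)=w_{j(t)}\qquad\text{for all }t\geq2 .
\end{equation}
\item[(ii)] The law of $\sigma(2t)$ does not converge weakly as
$t\to\infty$.
\end{itemize}
In particular, this graph does not have the almost sure period two
property.
\end{theorem}

\begin{proof}
Take $n$ and $\theta$ from Theorem~\ref{thm:prob} with
$\eta=c^{r+1}/20$. The graph $G_{r,n}$ has the stated properties by
Lemma~\ref{lem:graph}. Decrease $\theta$ so that, for
$|p-1/2|<\theta$, the joint laws of the data of any $2r+2$ modules
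under $\PP_p$ and $\PP_{1/2}$ are at total variation distance at most
$\eta$.

Fix a site $x$ and a word $w$. Consider the event that
$\xi^{Q_0(x)}(1)$ is the pattern given by Lemma~\ref{lem:pattern}(c)
for the label $\ell_0(x)$, and that $\xi^{Q_j(x)}(1)$ is identically
$w_j$ for $j=1,\dots,r$. By Lemma~\ref{lem:ideal}(a) and independence,
its $\PP_{1/2}$-probability is at least $c^{r+1}$. On this event $x$
is balanced at every time $t\geq2$. Constant patterns are fixed by
$\Psi$, so $\kappa_{x,j}(t)=w_j$ for all $t$, and
$\zeta_x(t)=w_{j(t)}$ for $t\geq2$. Hence \eqref{eq:word} has
$\PP_p$-probability at least $c^{r+1}-2\eta>0$, for every $x$.

By Fatou's lemma, \eqref{eq:word} holds at infinitely many sites with
positive probability. This event is invariant under the automorphism
group. Since the group is transitive and the graph is infinite, the
product measure is ergodic, and the probability is one. This proves
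(i). For $w=(+1,-1,\dots,-1)$ the sequence in \eqref{eq:word} has
least period $r\geq3$, so the period two property fails.

For (ii), take distinct sites $x,y$ in a sample $S$ of role $1$. By
Lemma~\ref{lem:ideal}(b),
$$
\EE_{1/2}[\zeta_x(t)\zeta_y(t)]=\EE_{1/2}[\mu_S(t)^2]
=c_t^2\,\mathbf 1_{\{j(t)=1\}} .
$$
Passing from $\PP_{1/2}$ to $\PP_p$ changes this expectation by at
most $2\eta$, and passing from $\zeta$ to $\sigma$ changes it by at
most $4\eta$. Since $6\eta<c^2/3$, we get
$$
\EE_p[\sigma_x(t)\sigma_y(t)]\geq\frac{2c^2}3
\ \text{ if }t\equiv2\!\!\pmod{2r},\qquad
\EE_p[\sigma_x(t)\sigma_y(t)]\leq\frac{c^2}3
\ \text{ if }t\equiv4\!\!\pmod{2r},
$$
because $j(t)=1$ in the first case and $j(t)=3$ in the second. Both
sequences of times are even, and (ii) follows.
\end{proof}

Let $V_0,V_1$ be the two classes of a bipartite graph of odd degree.
In the \emph{alternating dynamics}, the sites of $V_0$ adopt the
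majority sign of their neighbours at even times $t\geq2$, and the
sites of $V_1$ do so at odd times. Adjacent sites are never updated
together. This is therefore the zero-temperature dynamics of the
ferromagnetic Ising model with a systematic scan, and every flip
lowers the energy by at least $2$.

\begin{corollary}\label{cor:ising}
Consider the graph of Theorem~\ref{thm:main} with $r=3$, and let
$|p-1/2|<\theta$. In the alternating dynamics, almost surely,
infinitely many sites make infinitely many energy-lowering flips, and
infinitely many sites fixate.
\end{corollary}

\begin{proof}
Start the two dynamics from the same configuration. By induction on
$t$, a site which is updated at time $t$ in the alternating dynamics
takes the value $\sigma_x(t)$. Along the times of either parity,
$j(t)$ takes each of the values $1,2,3$ infinitely often. It remains
to apply Theorem~\ref{thm:main}(i) to a nonconstant word and to a
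constant one.
\end{proof}

In the classification of \cite{GNS}, this model is of mixed type
$\mathcal M$, although it has no zero-energy flips.

\section{Conclusions}

We have shown that the theorem of \cite{BCOTT} does not extend from
unimodular transitive graphs to all transitive graphs, even for
i.i.d.\ uniform initial spins. No larger bound on the period can
replace two, and convergence along even times fails in distribution as
well as almost surely. Balanced sites like those of \cite{CD,GNS} are thus a
source of perpetual motion also in the absence of ties.

The construction has limits. The degree of $G_{r,n}$ is very large,
the interval of densities is very short, and the proof uses a
deterministic update schedule. We leave the following problems open.
\begin{itemize}
\item[$(i)$] We conjecture that there is a transitive graph of odd
degree on which zero-temperature Glauber dynamics with independent
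Poisson clocks, started from i.i.d.\ uniform spins, does not fixate.
Corollary~\ref{cor:ising} gives this only for alternating updates.
\item[$(ii)$] What is the smallest degree of a transitive graph
without the almost sure period two property?
\item[$(iii)$] Do the classical nonunimodular graphs, such as the
grandparent graphs and the nonunimodular Diestel--Leader graphs, have
the almost sure period two property?
\end{itemize}

\end{document}
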